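# A short proof of the trace estimate for quadratic twists of an elliptic curve over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Comeau-Lapointe's estimate for the average of $\operatorname{tr}\Theta^n$ over the quadratic twists of an elliptic curve over $\mathbb F_q(t)$ in a fixed congruence class. Apart from the Riemann hypothesis of Deligne, the proof uses one finite Fourier identity and Möbius inversion. It also gives a smaller error term.

## 1. Introduction

Let $E/\mathbb F_q(t)$ be an elliptic curve with non-constant $j$-invariant and conductor $N_E$. Write $\langle\operatorname{tr}\Theta^n\rangle_{N,C}$ for the average trace of the $n$th power of the unitarized Frobenius of the twist of $E$ by $D$, where $D$ runs over the monic square-free polynomials of degree $N$ in an invertible class $C$ modulo $N_E$. Put $\eta_n=1$ for even $n$ and $\eta_n=0$ for odd $n$. The main theorem of Comeau-Lapointe [CL] states that, for $\epsilon>0$, $n>0$ and $N>4\deg N_E$,

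$$
\langle\operatorname{tr}\Theta^n\rangle_{N,C}=\eta_n+O_{E,q}\!\left((n+N)N^{2\deg N_E+3}\left(\frac1{q^{N/8}}+\frac1{q^{\epsilon N}}+\frac{q^{n/2}}{q^{(1-\epsilon)N}}\right)+n^2q^{-n/4}\right).\tag{1.1}
$$

This estimate underlies the one-level density with support in $(-1,1)$ and the bound $3/2$ for the average analytic rank. Meisner and Södergren [MS] later extracted lower order terms, relying on [CL] for most of the error analysis. We prove (1.1) with the smaller error $O_{E,q}\big((n+N)q^{n/4-N/2}+q^{-n/4}\big)$.

The general strategy is not new. One dualizes the sum over $D$ and applies the Riemann hypothesis to the dual twists. Heath-Brown [HB] did this over $\mathbb Q$, conditionally, and [CL] does it over $\mathbb F_q(t)$ with tools from Rudnick [Ru] and Bui and Florea [BF]. Our Lemma 3.1 is a variant for arithmetic progressions of Florea's Poisson summation formula [Fl].

The simplification comes from fixing the class of the *prime* modulo $N_E$, instead of expanding the congruence on $D$ in Dirichlet characters. The dual sum then involves only Legendre symbols, with weights that do not depend on the prime. So the Pólya–Vinogradov argument applies to a whole linear combination of Legendre symbols at once, and turns any pointwise bound for it into cancellation over the family (Lemma 6.2).

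This one lemma replaces the sieve identity, the functional equations for even and odd characters, the factorization of root numbers and the three separate ranges in [CL]. No Dirichlet $L$-function or contour integral is needed, and no result of [CL] is used.

## 2. Background

Throughout, $q$ is a power of an odd prime $p$, and implied constants depend only on $E$ and $q$. We write $\mathcal M_m$ for the set of monic polynomials of degree $m$, and set $\deg 0=-\infty$.

### 2.1. Elliptic curves

We assume only that $j(E)$ is non-constant. This holds in [CL], where $E$ has a prime of multiplicative reduction. Let $M$ be the finite part of $N_E$, viewed as a monic polynomial, and let $r=\deg M$. Congruences modulo $N_E$ mean congruences modulo $M$.

Let $\mathcal P_k$ be the set of monic primes of degree $k$ not dividing $M$. The prime polynomial theorem gives

$$
k|\mathcal P_k|\le q^k,\qquad k|\mathcal P_k|=q^k+O(q^{k/2}).\tag{2.1}
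$$

For $P\in\mathcal P_k$, write the Frobenius eigenvalues of $E$ at $P$ as $q^{k/2}e^{\pm i\theta_P}$, and put

$$
\lambda_d(P)=2\cos d\theta_P,\qquad \chi_P(V)=\left(\frac VP\right).
$$

For $C$ coprime to $M$, let $\mathcal H_{N,C}$ be the set of square-free $D\in\mathcal M_N$ with $D\equiv C \pmod M$. The average over this set is denoted by $\langle\,\cdot\,\rangle_{N,C}$.

### 2.2. $L$-functions

Let $s\in\{1,2\}$, and let $\xi$ be a character of finite order of the absolute Galois group of $\mathbb F_q(t)$. We denote by $L_s(\xi,u)$ the $L$-function of $\operatorname{Sym}^sE\otimes\xi$, normalized to weight zero. It is an Euler product over all places,

$$
L_s(\xi,u)=\prod_v\prod_{\gamma\in\Gamma_v}(1-\gamma u^{\deg v})^{-1}.
$$

Each multiset $\Gamma_v$ has at most $s+1$ elements, all of modulus at most $1$ [De, 1.8.1]. At a prime $P\nmid M$ where $\xi$ is unramified, its elements are $\xi(P)e^{i(s-2j)\theta_P}$ for $0\le j\le s$. At a prime $P\nmid M$ where $\xi$ is ramified, it is empty.

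For a polynomial $V\neq0$, let $\xi_V$ be the character attached to $\mathbb F_q(t)(\sqrt V)$, so that $\xi_V(P)=\chi_P(V)$ for $P\nmid V$. By Proposition 4.1 below, each $D\in\mathcal H_{N,C}$ determines a unitary conjugacy class $\Theta_D$ through

$$
L_1(\xi_D,u)=\det(1-q^{1/2}u\,\Theta_D).
$$

**Remark.** Twisting by $\left(\frac PD\right)$ instead of $\left(\frac DP\right)$ multiplies $\operatorname{tr}\Theta_D^n$ by $(-1)^{nN(q-1)/2}$. Omitting the Euler factor at infinity, as [CL] does, changes it by $O(q^{-n/2})$. Neither convention affects Theorem 5.1.

### 2.3. Gauss sums

For $x\in\mathbb F_q((1/t))$, let $x_1$ be the coefficient of $1/t$. Hayes's additive character [Ha] is $e(x)=\exp\big(2\pi i\operatorname{tr}_{\mathbb F_q/\mathbb F_p}(x_1)/p\big)$. It is trivial on polynomials. If $F$ is monic of degree $f$, $\deg V<f$ and $m\ge0$, then

$$
e(V/F)=e(V/t^f),\qquad
\sum_{\deg z<m}e(zV/F)=\begin{cases}q^m&\text{if }\deg V<f-m,\\0&\text{otherwise.}\end{cases}\tag{2.2}
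$$

The first identity holds because both sides see only the coefficient of $t^{f-1}$ in $V$. For the second, the linear form $z\mapsto(zV/F)_1$ is zero exactly when the coefficients of $t^{-1},\dots,t^{-m}$ in $V/F$ vanish.

For $P\in\mathcal P_k$, put

$$
G_P=\sum_{W\bmod P}\chi_P(W)e(W/P)=\sum_{x\bmod P}e(x^2/P).
$$

This is a quadratic Gauss sum of a field with $q^k$ elements. Hence $|G_P|=q^{k/2}$ and, for every polynomial $B$,

$$
\chi_P(B)=G_P^{-1}\sum_{W\bmod P}\chi_P(W)e(WB/P).\tag{2.3}
$$

The next fact is known (see [Fl], and [Ju] for all odd $q$). We include a proof.

**Lemma 2.1.** *The sum $G_P$ depends only on $k=\deg P$. We denote it by $g_k$.*

*Proof.* Let $h=\lfloor k/2\rfloor$. If $\deg z<h$, then $\deg z^2\le k-2$, so $e((x+z)^2/P)=e(x^2/P)e(2xz/P)$. Replace $x$ by $x+z$ in $G_P$ and average over these $z$. By (2.2), only the $x$ with $\deg x<k-h$ remain. They satisfy $\deg x^2<k$, so

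$$
G_P=\sum_{\deg x<k-h}e(x^2/t^k).\qquad\square
$$

## 3. Duality

**Lemma 3.1 (Duality).** *Let $k\ge1$ and $m\ge0$, and let $C$ and $R$ be invertible classes modulo $M$. There are complex numbers $w(V)$, indexed by the nonzero polynomials of degree less than $k+r-m$, such that $\sum_V|w(V)|\le q^{k/2}$ and*

$$
\sum_{\substack{B\in\mathcal M_m\\ B\equiv C\ (M)}}\chi_P(B)=\sum_Vw(V)\chi_P(MV)
$$

*simultaneously for all $P\in\mathcal P_k$ with $P\equiv R\pmod M$.*

*Proof.* Multiply (2.3) by the identity

$$
\mathbf 1_{B\equiv C\ (M)}=q^{-r}\sum_{H\bmod M}e\big(H(B-C)/M\big).
$$

The polynomial $V=HP+WM$ runs once over the classes modulo $MP$. We have $\chi_P(W)=\chi_P(MV)$ and $H\equiv V\bar R\pmod M$, where $\bar R$ is an inverse of $R$ modulo $M$. Therefore

$$
\mathbf 1_{B\equiv C\ (M)}\,\chi_P(B)=\frac1{q^rg_k}\sum_{\deg V<k+r}\chi_P(MV)\,e\!\left(-\frac{VC\bar R}{M}\right)e\!\left(\frac{VB}{MP}\right).
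$$

Now sum over $B=t^m+z$ with $\deg z<m$. By (2.2), the sum of the last factor is $q^me(Vt^m/t^{k+r})$ if $\deg V<k+r-m$, and is zero otherwise. The term $V=0$ vanishes because $\chi_P(0)=0$. The identity thus holds with

$$
w(V)=\frac{q^{m-r}}{g_k}\,e\!\left(\frac{V}{t^{k+r-m}}-\frac{VC\bar R}{M}\right).
$$

There are at most $q^{k+r-m}$ weights, each of modulus $q^{m-r-k/2}$. $\square$

## 4. The explicit formula

The only deep input is the following theorem of Grothendieck and Deligne, which is already needed to define $\Theta_D$.

**Proposition 4.1 (Riemann hypothesis).** *Let $s\in\{1,2\}$, and let $\xi$ be a character of finite order with conductor $\mathfrak f$. Then*

$$
L_s(\xi,u)=\prod_{j=1}^{J}(1-q^{1/2}e^{i\phi_j}u)
$$

*with real $\phi_j$ and $J\ll1+\deg\mathfrak f$.*

This is [De, 3.2.3], in the form recorded in [Ul, §3.1.7]. It applies because $\operatorname{Sym}^sE\otimes\xi$ is geometrically irreducible of dimension at least $2$ when $j(E)$ is non-constant [De, 3.5.5]. The degree $J$ is the degree of the Artin conductor minus $2(s+1)$, and twisting by $\xi$ raises the degree of the conductor by at most $(s+1)\deg\mathfrak f$.

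**Lemma 4.2 (Explicit formula).** *Let $n,k\ge1$.*

*(a) For $D\in\mathcal H_{N,C}$,*

$$
\operatorname{tr}\Theta_D^n=-q^{-n/2}\sum_{d\mid n}\ \sum_{P\in\mathcal P_{n/d}}\frac nd\,\lambda_d(P)\chi_P(D)^d+O(q^{-n/2}).
$$

*(b) For every polynomial $V\ne0$ and every invertible class $R$ modulo $M$,*

$$
\sum_{\substack{P\in\mathcal P_k\\P\equiv R\ (M)}}k\lambda_1(P)\chi_P(V)\ll(1+\deg V)\,q^{k/2}.
$$

*(c) We have $\sum_{P\in\mathcal P_k}k\big(1+\lambda_2(P)\big)\ll q^{k/2}$.*

*Proof.* Taking logarithmic derivatives in Proposition 4.1 gives

$$
\sum_{d\mid k}\ \sum_{\deg v=k/d}\frac kd\sum_{\gamma\in\Gamma_v}\gamma^d=-q^{k/2}\sum_{j=1}^Je^{ik\phi_j}.\tag{4.1}
$$

For any $V\neq0$, the places dividing $MV\infty$ contribute $O(1+\deg V)$ to the left side. The terms with $d\ge2$ contribute $O(q^{k/2})$.

For (a), take $s=1$, $\xi=\xi_D$ and $k=n$, and discard only the places dividing $M\infty$.

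For (b), take $s=1$ and $\xi=\psi\xi_V$, where $\psi$ is a Dirichlet character modulo $M$, viewed as a Galois character. The conductor of $\xi$ divides $MV\infty$, so (4.1) gives

$$
\sum_{P\in\mathcal P_k}k\lambda_1(P)\psi(P)\chi_P(V)\ll(1+\deg V)q^{k/2}.
$$

Multiply by $\overline{\psi(R)}$ and average over $\psi$.

For (c), take $s=2$ and $\xi=1$. $\square$

## 5. Average of traces

**Theorem 5.1.** *For $n>0$, $N>4\deg N_E$ and $C$ coprime to $M$,*

$$
\langle\operatorname{tr}\Theta^n\rangle_{N,C}=\eta_n+O_{E,q}\big((n+N)q^{n/4-N/2}+q^{-n/4}\big).
$$

*In particular, (1.1) holds for every $\epsilon>0$, with a constant independent of $\epsilon$.*

*Proof.* For $d\mid n$, put

$$
S_d=-q^{-n/2}\sum_{P\in\mathcal P_{n/d}}\frac nd\,\lambda_d(P)\,\langle\chi_P(D)^d\rangle_{N,C},
$$

and put $S_d=0$ for $d\nmid n$. By Lemma 4.2(a),

$$
\langle\operatorname{tr}\Theta^n\rangle_{N,C}=S_1+S_2+\sum_{d\ge3}S_d+O(q^{-n/2}).
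$$

Propositions 7.1, 8.1 and 9.1 now give the estimate. It implies (1.1) because the inequality of arithmetic and geometric means gives

$$
2q^{n/4-N/2}\le q^{-\epsilon N}+q^{n/2-(1-\epsilon)N}.\qquad\square
$$

From now on, $n$, $N$ and $C$ are as in the theorem.

## 6. The sieve

**Lemma 6.1.** *We have $|\mathcal H_{N,C}|\ge q^{N-r}/10$.*

*Proof.* The class $C$ contains $q^{N-r}$ elements of $\mathcal M_N$, all coprime to $M$. For $P\in\mathcal P_k$, at most $q^{N-r-2k}+1$ of them are divisible by $P^2$. Since $q\ge3$, the number that are not square-free is at most

$$
\sum_{1\le k\le N/2}(q^{N-r-k}+q^k)\le\tfrac12q^{N-r}+\tfrac32q^{N/2}.
$$

As $r<N/4$ and $N\ge5$, we have $\frac32q^{N/2}\le\frac32\,3^{-5/4}q^{N-r}<\frac25q^{N-r}$. $\square$

The next lemma is the main step. Its coefficients are arbitrary.

**Lemma 6.2.** *Let $k\ge1$, and let $(c_P)_{P\in\mathcal P_k}$ be complex numbers. Suppose that*

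$$
\Bigg|\sum_{\substack{P\in\mathcal P_k\\P\equiv R\ (M)}}c_P\chi_P(V)\Bigg|\le K
$$

*for every invertible class $R$ modulo $M$ and every $V\ne0$ with $\deg V\le N+k+2r$. Then*

$$
\sum_{P\in\mathcal P_k}c_P\langle\chi_P(D)\rangle_{N,C}\ll Kq^{k/4-N/2}.
$$

*Proof.* There are $O(1)$ classes $R$, so it suffices to treat one of them. Let $T(V)$ be the sum in the hypothesis. The indicator of square-free $D$ is $\sum_{A^2\mid D}\mu(A)$, so

$$
\sum_{D\in\mathcal H_{N,C}}T(D)=\sum_{0\le a\le N/2}\ \sum_{\substack{A\in\mathcal M_a\\(A,M)=1}}\mu(A)\sum_{\substack{B\in\mathcal M_{N-2a}\\B\equiv CA^{-2}\ (M)}}T(A^2B).
$$

We bound the innermost sum in two ways. Term by term, it has modulus at most $Kq^{N-2a}$.

On the other hand, apply Lemma 3.1 with $m=N-2a$ and the class $CA^{-2}$, multiply by $c_P\chi_P(A^2)$, and sum over $P\equiv R$. The weights do not depend on $P$, so the innermost sum equals

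$$
\sum_Vw(V)\,T(A^2MV).
$$

Here $\deg(A^2MV)<4a+k+2r-N\le N+k+2r$. The hypothesis therefore bounds this sum by $Kq^{k/2}$.

Since $|\mathcal M_a|=q^a$, we obtain

$$
\Bigg|\sum_{D\in\mathcal H_{N,C}}T(D)\Bigg|\le K\sum_{a\ge0}\min\big(q^{N-a},\,q^{k/2+a}\big)\ll Kq^{N/2+k/4},
$$

because the terms decay geometrically on both sides of $a=N/2-k/4$. Divide by $|\mathcal H_{N,C}|$ and use Lemma 6.1. $\square$

## 7. Contribution of the primes

**Proposition 7.1.** *We have $S_1\ll(n+N)q^{n/4-N/2}$.*

*Proof.* Apply Lemma 6.2 with $k=n$ and $c_P=nq^{-n/2}\lambda_1(P)$. By Lemma 4.2(b), we may take $K\ll n+N$. $\square$

## 8. Contribution of the squares

**Proposition 8.1.** *We have $S_2=\eta_n+O(q^{-n/4})$.*

*Proof.* For odd $n$ we have $S_2=0$. Let $n=2k$. A prime $P\in\mathcal P_k$ divides at most $q^{N-k}$ elements of $\mathcal M_N$, so Lemma 6.1 gives $\langle\chi_P(D)^2\rangle_{N,C}=1+O(q^{-k})$. By (2.1) and Lemma 4.2(c),

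$$
S_2=q^{-k}k|\mathcal P_k|-q^{-k}\sum_{P\in\mathcal P_k}k\big(1+\lambda_2(P)\big)+O(q^{-k})=1+O(q^{-k/2}).\qquad\square
$$

## 9. Contribution of higher powers

**Proposition 9.1.** *We have $\sum_{d\ge3}S_d\ll q^{-N/2}+q^{-n/4}$.*

*Proof.* If $n=3k$, apply Lemma 6.2 with $c_P=kq^{-n/2}\lambda_3(P)$. By (2.1) we may take $K=2q^{k-n/2}=2q^{-k/2}$. Since $\chi_P^3=\chi_P$, this gives $S_3\ll q^{-k/4-N/2}$.

For the remaining terms, (2.1) gives

$$
\sum_{d\ge4}|S_d|\le2q^{-n/2}\sum_{1\le k\le n/4}q^k\ll q^{-n/4}.\qquad\square
$$

**Remark.** The cubes need their own estimate. The trivial bound, which is the one used for them in the arXiv version of [CL], saves only $q^{-n/6}$, whereas (1.1) requires $q^{-n/4}$.
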